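\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\OUT}{\mathrm{OUT}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}

\title{Load Bounds for Massively Parallel Euclidean\\ and Halfspace Join Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Euclidean similarity join problem, two point sets in $\bR^d$ of total size $N$ are spread over $p$ servers, and all $\OUT$ bichromatic pairs within a given distance must be reported in a constant number of rounds. The cost is the load, the amount of data that a server receives in one round. For the $\ell_1$ and $\ell_\infty$ distances in fixed dimension, Hu, Tao and Yi achieved the ideal load $\sqrt{\OUT/p}+N/p$, up to logarithmic factors in the second term. For the Euclidean distance, and for the related join of points with halfspaces, their second term is larger by a power of $p$. It has remained open whether this loss is necessary.

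We show that it is necessary in every dimension $d\ge5$, and that it is not necessary in the plane. Let $\gamma(k)=(k+1)/(2k)$. If $k\ge2$ and $d\ge k(k+3)/2$, then both joins require load $\Omega(N/p^{\gamma(k)})$ on explicit inputs with $\OUT=O(N^{2-1/k})$. Thus, as the dimension grows, the exponent tends to $1/2$, which is the exponent of comparing all pairs.

For $N\ge p^3$ we also give deterministic algorithms with load $O(\sqrt{\OUT/p}+N/p^{\gamma(k)})$, where $k=\lceil d/2\rceil$ for Euclidean joins and $k=\lfloor d/2\rfloor$ for halfspace joins. The second term carries a factor $\log p$ when $k=1$. This improves the known exponent in every dimension $d\ge2$. Our upper and lower bounds agree up to a constant factor for halfspace joins in $\bR^5$, and for joins of points with slabs in every dimension.
\end{abstract}

\section{Introduction}

We answer a question about the parallel complexity of similarity joins: in fixed dimension, can an exact Euclidean join be computed with essentially the load of an equi-join? The answer is no. Already in $\bR^5$ there are inputs with few results that force a load of $\Omega(N/p^{3/4})$, where $N$ is the input size and $p$ is the number of servers. An equi-join with the same input and output sizes needs only $O(N/p)$. In the plane, on the other hand, the polynomial overhead of the known algorithm can be replaced by a logarithm.

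A \emph{join} is specified by a predicate on pairs. We are given two sets of tuples $A$ and $B$ with $|A|+|B|=N$, and we must report the pairs in $A\times B$ that satisfy the predicate. Their number is denoted by $\OUT$. We work in the massively parallel computation (MPC) model~\cite{BKS17}. There the input is spread evenly over $p$ servers, which communicate in a constant number of rounds, and the \emph{load} is the largest number of words that a server receives in a round. Throughout, the dimension $d\ge2$ is fixed, and hidden constants may depend on it.

\subsection{Parallel Joins: A Short Survey}

\subsubsection{Equi-Joins and Rectilinear Joins}

Every join can be computed with load $O(N/\sqrt p)$. One cuts each of $A$ and $B$ into about $\sqrt p$ blocks and gives every pair of blocks to a server. A server that holds $L$ tuples can report at most $L^2$ pairs, so this is optimal when $\OUT=\Omega(N^2)$. For smaller outputs, the same count suggests the target
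\begin{equation}\label{eq:ideal}
O\left(\sqrt{\OUT/p}+N/p\right).
\end{equation}

\paragraph{Equi-joins.}
In an equi-join, two tuples are joined if they have the same key. Refining an algorithm of Beame, Koutris and Suciu~\cite{BKS14}, Hu, Tao and Yi~\cite{HTY17,HYT19} attained~\eqref{eq:ideal} deterministically.

\paragraph{The $\ell_1$ and $\ell_\infty$ distances.}
In a similarity join, the tuples are points, and two of them are joined if their distance is at most a given threshold. For the $\ell_1$ and $\ell_\infty$ distances, the same authors attained~\eqref{eq:ideal} up to a factor $\log^{O(1)}p$ in the second term. So for these distances the dimension has no effect on the exponent of $p$.

\subsubsection{Euclidean and Halfspace Joins}

The standard lifting turns a Euclidean join in $\bR^d$ into a join of points with the halfspaces containing them in $\bR^{d+1}$. For halfspace joins in $\bR^d$, Hu, Tao and Yi used partition trees to obtain load
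\begin{equation}\label{eq:hty}
O\left(\sqrt{\OUT/p}+N/p^{d/(2d-1)}+p^{d/(2d-1)}\log p\right).
\end{equation}
Their bound for Euclidean joins has the same form, with an exponent of at most $d/(2d-1)$. There are also algorithms based on locality-sensitive hashing~\cite{HYT19,MS18}. Their load depends on the number of pairs slightly beyond the threshold, which cannot be bounded in terms of $\OUT$.

\paragraph{The input-dependent term: an open problem.}
The second term of~\eqref{eq:hty} is $N/p^{2/3}$ in the plane and approaches the trivial $N/\sqrt p$ as $d$ grows. This leaves open whether the overhead comes from the algorithm or from the problem. Lower bounds are known for joins on the Hamming cube of growing dimension~\cite{ADSU13,BR17}. To our knowledge, none was known that separates Euclidean joins in a fixed dimension from~\eqref{eq:ideal}.

\subsection{Our Results}

We study three problems in $\bR^d$. In each of them $A$ is a set of points. In a \emph{Euclidean join}, $B$ is also a set of points, and we report the pairs with $\|a-b\|\le\rho$ for a given $\rho$. In a \emph{halfspace join}, $B$ is a set of closed halfspaces, and we report the pairs with $a\in b$. In a \emph{slab join}, $B$ is a set of non-vertical hyperplanes, and we report the pairs at vertical distance at most a given $w$. Put
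\[
\gamma(k)=\frac{k+1}{2k},\qquad
\kappa(d)=\max\Bigl\{k\in\bZ:\frac{k(k+3)}2\le d\Bigr\}=\sqrt{2d}-O(1).
\]

Our main result is that for $d\ge5$, Euclidean and halfspace joins require load $\Omega(N/p^{\gamma(\kappa(d))})$. The hard inputs have $\OUT=O(N^{2-1/\kappa(d)})$, so the target~\eqref{eq:ideal} for them is just $O(N/p)$ as soon as $N\ge p^{\kappa(d)}$. The bound is unconditional and applies to randomized algorithms.

We complement it with deterministic algorithms that improve the exponent in~\eqref{eq:hty} for every $d\ge2$. They attain~\eqref{eq:ideal}, up to a factor $\log p$ in the second term, for Euclidean joins in the plane and for halfspace joins in two and three dimensions. They match our lower bounds for halfspace joins in $\bR^5$ and for slab joins in all dimensions. We do not determine the exact exponent for Euclidean joins with $d\ge3$, and for $d=3,4$ we do not know whether~\eqref{eq:ideal} is attainable. Table~\ref{tab:results} lists the bounds.

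\begin{table}[ht]
\centering
\setlength\extrarowheight{5pt}
\caption{Our results. Each entry is the term that accompanies $\sqrt{\OUT/p}$. The upper bounds assume $N\ge p^3$.}
\label{tab:results}
\medskip
\begin{tabular}{|l|l|l|}
\hline
\textbf{Problem}&\textbf{Lower Bound}&\textbf{Upper Bound}\\
\hline
Slab join, $d\ge2$&$\Omega(N/p^{\gamma(d)})$&$O(N/p^{\gamma(d)})$\\
\hline\hline
Euclidean join, $d=2$&&$O((N/p)\log p)$\\
Euclidean join, $d=3,4$&&$O(N/p^{3/4})$\\
Euclidean join, $d\ge5$&$\Omega(N/p^{\gamma(\kappa(d))})$&$O(N/p^{\gamma(\lceil d/2\rceil)})$\\
\hline\hline
Halfspace join, $d=2,3$&&$O((N/p)\log p)$\\
Halfspace join, $d=4$&&$O(N/p^{3/4})$\\
Halfspace join, $d=5$&$\Omega(N/p^{3/4})$&$O(N/p^{3/4})$\\
Halfspace join, $d\ge6$&$\Omega(N/p^{\gamma(\kappa(d))})$&$O(N/p^{\gamma(\lfloor d/2\rfloor)})$\\
\hline
\end{tabular}
\end{table}

The proofs combine known tools from several areas. As in~\cite{ADSU13,BR17}, the lower bounds limit the number of results that one server can cover. Our limit comes from the $L^p$ estimate for the Radon transform of Oberlin and Stein~\cite{OS82}. To pass from slabs to halfspaces and balls we square a bilinear form. Erickson~\cite{Eri00} and Afshani~\cite{Afs12} used this lifting for halfspace range searching, and Chan and Har-Peled~\cite{CH23} used it for incidence bounds.

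The algorithms reduce the join to a single equi-join. They use containers for halfspaces in the sense of~\cite{BKMS21,DGM22}, which we obtain from Matou\v sek's shallow cuttings~\cite{Mat92}. We apply them once in the primal and once in the dual, as is done with cuttings in algorithms for Hopcroft's problem~\cite{Cha93,Mat93} and in~\cite{CH23}.

\section{Preliminaries}

We begin with the model. There are $p\ge2$ servers, and each starts with at most $\lceil N/p\rceil$ tuples. A word can hold a real number, and a tuple occupies $\Theta(1)$ words. In a round, each server computes locally and sends messages to other servers. Only received words count toward the load. Local computation and reporting are free. An algorithm is \emph{tuple-based} if a server reports a pair only after it has held both of its tuples. Every result must be reported by at least one server. Logarithms are to base two.

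For $a\in\bR^d$ we write $a=(a',a_d)$ with $a'\in\bR^{d-1}$, and we put
\[
f(a,b)=a_d+b_d-\ip{a'}{b'}.
\]
This function is symmetric, and it is affine in each argument. We identify $b\in\bR^d$ with the hyperplane $\{a:f(a,b)=0\}$. Every non-vertical hyperplane arises in this way, and the predicate of the slab join becomes $|f(a,b)|\le w$.

\subsection{A Lower Bound Framework for Join Problems}

The following counting argument is standard; see Afrati et al.~\cite{ADSU13}.

\begin{theorem}\label{thm:lb-framework}
Consider an input of size $N$ with a nonempty set of results $J\subseteq A\times B$, and let $c,\alpha>0$. Suppose that for every $m$, and all $A'\subseteq A$ and $B'\subseteq B$ of size at most $m$,
\[
|J\cap(A'\times B')|\le c\,(m/N)^{\alpha}\,|J|.
\]
Then every correct execution of a tuple-based algorithm with $R$ rounds and load $L$ satisfies
\[
\lceil N/p\rceil+RL\ge N/(cp)^{1/\alpha}.
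\]
\end{theorem}

\begin{proof}
No server ever holds more than $m=\lceil N/p\rceil+RL$ distinct tuples. The $p$ servers together report all of $J$, so $pc(m/N)^\alpha\ge1$.
\end{proof}

The theorem concerns a single execution, so it covers randomized algorithms. The restriction to tuple-based algorithms can also be dropped when tuples carry data. Suppose that each tuple has a payload of $\lambda\ge1$ bits, that reporting a pair includes printing both payloads, and that messages are arbitrary bit strings.

\begin{observation}\label{ob:bits}
Assume the hypothesis of Theorem~\ref{thm:lb-framework}. Suppose that an algorithm succeeds with probability at least $1/2$ for every choice of payloads. If the initial payloads and all incoming messages of each server can be encoded in at most $\lambda M$ bits, then $M+\log p+3\ge N/(cp)^{1/\alpha}$.
\end{observation}

\begin{proof}
Choose the payloads independently and uniformly. Fix the algorithm's random choices so that it still succeeds with probability at least $1/2$. A server has fewer than $2^{\lambda M+1}$ possible views, and its view determines its output. A fixed output that mentions $t$ distinct tuples has all their payloads right with probability at most $2^{-\lambda t}$. So the probability that some server prints a correct output mentioning more than $M+\log p+3$ tuples is at most
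\[
p\cdot2^{\lambda M+1}\cdot2^{-\lambda(M+\log p+3)}\le1/4 .
\]
Hence there is a successful execution in which no server does so, and the count in Theorem~\ref{thm:lb-framework} applies to it.
\end{proof}

We state our lower bounds for tuple-based algorithms. By Observation~\ref{ob:bits} they also hold in this bit model, with the load measured in units of $\lambda$ bits.

\subsection{An Upper Bound Framework for Join Problems}

We use two known results.

\begin{theorem}[Hu, Tao and Yi~\cite{HTY17,HYT19}]\label{thm:equi}
An equi-join with $N\ge p^2$ evenly distributed tuples can be computed by a deterministic tuple-based algorithm in $O(1)$ rounds with load $O(\sqrt{\OUT/p}+N/p)$.
\end{theorem}

For a nonempty finite multiset $X$ and a set $C$, let $\mu_X(C)=|C\cap X|/|X|$. A multiset $Y$ is a \emph{$\delta$-approximation} of $X$ for a family $\sF$ if $|\mu_X(C)-\mu_Y(C)|\le\delta$ for all $C\in\sF$.

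\begin{theorem}[see Li, Long and Srinivasan~\cite{LLS01}]\label{thm:approx}
If $\sF$ has bounded VC-dimension and $0<\delta\le1$, then every nonempty finite multiset has a $\delta$-approximation for $\sF$ of size $O(1/\delta^2)$.
\end{theorem}

Let $\sim$ be a symmetric relation on $\bR^d$, and write $\Gamma(b)=\{a\in\bR^d:a\sim b\}$. Our algorithms need only the following property.

\begin{definition}\label{def:container}
The relation $\sim$ has \emph{container exponent} $k\ge1$ if there is a family $\sF$ of subsets of $\bR^d$ that satisfies two conditions.
\begin{enumerate}
\item[(i)] $\sF$ has bounded VC-dimension, it contains every $\Gamma(b)$, and each member is described by $O(1)$ words.
\item[(ii)] For every cube $Q$, nonempty finite multiset $X\subset\bR^d$ and $t\ge1$, there are $O(t^k)$ sets $C\in\sF$, called \emph{containers}, with $\mu_X(C)=O(1/t)$, such that for every $b\in Q$ with $\mu_X(\Gamma(b))\le1/t$, some container includes $\Gamma(b)$.
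\end{enumerate}
\end{definition}

We first show that the servers can agree on containers of all sizes. Let $k\ge1$ be an integer, let $r$ be the largest power of two with $r\le p^{1/(2k)}$, and let
\[
s=\sum_{t\in\{1,2,4,\dots,r\}}t^{k-1}.
\]
Thus $s=O(r^{k-1})$ if $k\ge2$, and $s=O(\log p)$ if $k=1$.

\begin{lemma}\label{lem:select}
Let $\sim$ have container exponent $k$, and let $Q$ be a cube known to all servers. Suppose that $O(r^k)$ groups of points, indexed by a list known to all servers, are spread over the servers. In two rounds with load $O(p^2)$, every server can learn, for each nonempty group $X$, a list $\sC$ of $O(r^k)$ sets and a map $b\mapsto C(b)$ from $Q$ to $\sC$ such that
\begin{enumerate}
\item[(a)] $\Gamma(b)\subseteq C(b)$ for all $b\in Q$;
\item[(b)] $|C(b)\cap X|=O(|\Gamma(b)\cap X|+|X|/r)$ for all $b\in Q$;
\item[(c)] $\sum_{C\in\sC}|C\cap X|=O(s|X|)$.
\end{enumerate}
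\end{lemma}

\begin{proof}
Since $r^k\le\sqrt p$, we can give each group a leader so that each server leads $O(1)$ groups. Fix a group $X$. Each server that holds a part of $X$ sends to the leader the size of this part and a $(1/r)$-approximation of it. By Theorem~\ref{thm:approx}, the load is $O(pr^2)=O(p^2)$.

The leader weights the approximations in proportion to the sizes of the parts and clears denominators. This gives a $(1/r)$-approximation $Y$ of $X$. For each $t\in\{1,2,4,\dots,r\}$, it computes the containers of Definition~\ref{def:container} for $Q$, $Y$ and $t$. We say that these have \emph{level} $t$. The list $\sC$ consists of the containers of all levels, and the leader sends it, with the levels, to every server. Over all groups this has load $O(r^{2k})=O(p)$.

For $b\in Q$, let $C(b)$ be a container of the highest level among those that include $\Gamma(b)$, with ties broken by position in the list. One exists, because every $b\in Q$ qualifies at level $1$. This gives (a).

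A container $C$ of level $t$ satisfies $\mu_X(C)\le\mu_Y(C)+1/r=O(1/t)$. There are $O(t^k)$ of them, and summing over $t$ gives (c).

For (b), let $\delta=\mu_X(\Gamma(b))+1/r$, so that $\mu_Y(\Gamma(b))\le\min\{1,\delta\}$. Let $t$ be the largest power of two with $t\le\max\{1,1/\delta\}$. Then $t\le r$ and $1/t\le2\delta$, and some container of level $t$ includes $\Gamma(b)$. So $C(b)$ has level at least $t$, and $\mu_X(C(b))=O(\delta)$.
\end{proof}

One use of the lemma replicates one side of the join and reduces the number of useless comparisons by a factor of $r$. A second use replicates only the other side and gains another factor of $r$. The two gains multiply, while the two replication costs add.

\begin{theorem}\label{thm:ub-framework}
Let $\sim$ be a symmetric relation with integer container exponent $k$, and let $N\ge p^3$. The join with predicate $\sim$ can be computed by a deterministic tuple-based algorithm in $O(1)$ rounds with load
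\[
O\Bigl(\sqrt{\OUT/p}+N/p^{\gamma(k)}\Bigr)\ \text{ if }k\ge2,
\qquad
O\Bigl(\sqrt{\OUT/p}+(N/p)\log p\Bigr)\ \text{ if }k=1.
\]
\end{theorem}

\begin{proof}
We may assume that $A$ and $B$ are nonempty. In one round with load $O(p)$, the servers agree on a cube $Q$ that contains $A\cup B$.

Apply Lemma~\ref{lem:select} to the single group $A$. We get a list $\sC$ and a map $C(\cdot)$. The map partitions $B$ into the groups $B_C=\{b\in B:C(b)=C\}$. Apply the lemma again to these groups. For each $C$ with $B_C\ne\emptyset$, we get a list $\sD_C$ and a map $D_C(\cdot)$. From now on $C$ ranges over these containers only.

Each server now makes keyed copies of its own tuples:
\begin{itemize}
\item for $a\in A$ and each $C$ with $a\in C$, a copy of $a$ with key $(C,D_C(a))$;
\item for $b\in B_C$ and each $D\in\sD_C$ with $b\in D$, a copy of $b$ with key $(C,D)$.
\end{itemize}
Suppose that $a\sim b$, and let $C=C(b)$. By (a) and symmetry, $a\in\Gamma(b)\subseteq C$ and $b\in\Gamma(a)\subseteq D_C(a)$. So both tuples have a copy with key $(C,D_C(a))$, and this is the only key that they share. It therefore suffices to compute the equi-join of the copies and to test the predicate on each pair that it produces.

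By (c), the number of copies is at most
\[
\sum_C|C\cap A|+\sum_C\sum_{D\in\sD_C}|D\cap B_C|
=O\Bigl(s|A|+s\sum_C|B_C|\Bigr)=O(sN).
\]
By (b), used first for the groups $B_C$ and then for $A$, the output size of the equi-join is
\begin{align*}
\sum_C\sum_{a\in C\cap A}|D_C(a)\cap B_C|
&=O\Bigl(\sum_C\sum_{a\in C\cap A}\bigl(|\Gamma(a)\cap B_C|+|B_C|/r\bigr)\Bigr)\\
&=O\Bigl(\OUT+\frac1r\sum_{b\in B}|C(b)\cap A|\Bigr)
=O\Bigl(\OUT+\frac{N^2}{r^2}\Bigr).
\end{align*}

The servers announce their numbers of copies and use the prefix sums to redistribute the copies evenly. If there are fewer than $N$ copies, they add dummy tuples that match nothing. They then run the algorithm of Theorem~\ref{thm:equi}. The total load is
\[
O\Bigl(\sqrt{\OUT/p}+\frac{N}{r\sqrt p}+\frac{sN}{p}+p^2\Bigr).
\]
Here $p^2\le N/p$, and $r=\Theta(p^{1/(2k)})$ makes the second term $\Theta(N/p^{\gamma(k)})$. The third term is $O(N/p^{\gamma(k)})$ if $k\ge2$, and $O((N/p)\log p)$ if $k=1$.
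\end{proof}

\subsection{A Container Lemma}

It remains to find the container exponents of the two relations that we need. No general position is assumed.

\begin{lemma}\label{lem:containers}
On $\bR^d$, the relation $f(a,b)\le0$ has container exponent $\lfloor d/2\rfloor$. For every $w\ge0$, the relation $|f(a,b)|\le w$ has container exponent $d$. The constants depend only on $d$.
\end{lemma}

\begin{proof}[Proof sketch]
Each point of $X$ defines one or two hyperplanes in the space of $b$. Take a $(1/t)$-cutting of these hyperplanes. Suppose that a relatively open face of the cutting contains a point $b$ with $\mu_X(\Gamma(b))\le1/t$. A point of $X$ that is related to some point of the face is either related to $b$ or has a hyperplane that crosses the face. So each such face yields a container. For the first relation these points $b$ lie at low levels of the arrangement, and a shallow cutting suffices. The full proof is in Appendix~\ref{app:containers}.
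\end{proof}

\section{Slab Joins}

We treat slabs first, because their hard inputs are the basis of all our lower bounds. In this section the dimension is called $k$, and $k\ge2$.

\subsection{The Lower Bound}

We need to know that small sets of points and hyperplanes account for only a small share of the close pairs. The next lemma says this for Lebesgue measure. It is a restricted form of the Radon transform estimate of~\cite{OS82}. We include a short proof by the usual separation of low and high frequencies.

\begin{lemma}\label{lem:volume}
For bounded measurable sets $E,F\subset\bR^k$ and $w>0$,
\[
\vol\{(a,b)\in E\times F:|f(a,b)|\le w\}\le6w\,\bigl(\vol(E)\vol(F)\bigr)^{k/(k+1)}.
\]
\end{lemma}

\begin{proof}
Let $V=\vol(E)\vol(F)$. We may assume $V>0$. Let $\nu$ be the image under $f$ of Lebesgue measure on $E\times F$. Its Fourier transform is
\[
\widehat\nu(\tau)=\int_E\int_Fe^{-2\pi i\tau f(a,b)}\,db\,da
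=\int_{\bR^{k-1}}\int_{\bR^{k-1}}u_\tau(a')\,v_\tau(b')\,e^{2\pi i\tau\ip{a'}{b'}}\,db'\,da',
\]
where
\[
u_\tau(a')=\int_\bR\mathbf 1_E(a',z)e^{-2\pi i\tau z}\,dz,\qquad
v_\tau(b')=\int_\bR\mathbf 1_F(b',z)e^{-2\pi i\tau z}\,dz.
\]
Clearly $|\widehat\nu(\tau)|\le V$. Integrating over $b'$ leaves $u_\tau(a')\,\widehat{v_\tau}(-\tau a')$. For $\tau\ne0$, Plancherel's theorem shows that $a'\mapsto\widehat{v_\tau}(-\tau a')$ has $L^2$ norm $|\tau|^{-(k-1)/2}\|v_\tau\|_2$. By the Cauchy--Schwarz inequality,
\[
|\widehat\nu(\tau)|\le|\tau|^{-(k-1)/2}\,\|u_\tau\|_2\,\|v_\tau\|_2 .
\]
Plancherel's theorem in the last coordinate gives $\int\|u_\tau\|_2^2\,d\tau=\vol(E)$ and $\int\|v_\tau\|_2^2\,d\tau=\vol(F)$. We use the first bound on $\widehat\nu$ for $|\tau|\le T$. For $|\tau|>T$ we use the second bound and Cauchy--Schwarz in $\tau$. This gives
\[
\int_\bR|\widehat\nu(\tau)|\,d\tau\le2TV+T^{-(k-1)/2}\,V^{1/2}.
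\]
For $T=V^{-1/(k+1)}$ the right side equals $3V^{k/(k+1)}$. By Fourier inversion, $\nu$ has a density bounded by this number, so $\nu([-w,w])\le6wV^{k/(k+1)}$.
\end{proof}

The hard input is a pair of grids. For a positive integer $q$, let
\[
A_q=\tfrac1q\bZ^k\cap[0,1)^k,\qquad
B_q=\tfrac1q\bZ^k\cap\bigl([0,1)^{k-1}\times[-1,k-1)\bigr).
\]
Then $|A_q|=q^k$ and $|B_q|=kq^k$. In Section~\ref{sec:euclid} the width will vary from pair to pair, so we allow some slack.

\begin{definition}
Let $c\ge1$. A set $J\subseteq A_q\times B_q$ is \emph{$c$-thin} if it contains all pairs with $|f(a,b)|\le1/q$ and no pair with $|f(a,b)|>c/q$.
\end{definition}

\begin{lemma}\label{lem:grid}
Let $J$ be $c$-thin. Then $q^{2k-1}\le|J|\le(2c+1)q^{2k-1}$. Moreover, if $A'\subseteq A_q$ and $B'\subseteq B_q$ have size at most $m$, then
\[
|J\cap(A'\times B')|\le6(c+2k)\,\bigl(m/q^k\bigr)^{2k/(k+1)}\,|J|.
\]
\end{lemma}

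\begin{proof}
There are $q^{2k-1}$ choices of $a$ and $b'$. For each of them, $z=\ip{a'}{b'}-a_k$ lies in $(-1,k-1)$, and $f(a,b)=b_k-z$. The value $b_k=\lfloor qz\rfloor/q$ gives a pair of $J$, and at most $2c+1$ values of $b_k$ do. This proves the first claim.

For the second claim, let $E=A'+[0,1/q)^k$ and $F=B'+[0,1/q)^k$. Each has volume at most $m/q^k$. A pair $(a,b)\in A'\times B'$ corresponds to a box of volume $q^{-2k}$ in $E\times F$, and these boxes are disjoint. Within a box, the first $k-1$ coordinates of both arguments stay in $[0,1]$. So each of the $2k$ partial derivatives of $f$ has absolute value at most $1$, and $f$ differs from $f(a,b)$ by at most $2k/q$. Hence $|f|\le(c+2k)/q$ on the box of every pair of $J$. Lemma~\ref{lem:volume} now gives
\[
q^{-2k}\,|J\cap(A'\times B')|\le\frac{6(c+2k)}{q}\,\bigl(m/q^k\bigr)^{2k/(k+1)},
\]
and the claim follows from $|J|\ge q^{2k-1}$.
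\end{proof}

\begin{theorem}\label{thm:slab-lb}
Let $k\ge2$, let $p$ be sufficiently large in terms of $k$, and let $N\ge p$. There is a slab join in $\bR^k$ with $N$ tuples and $\OUT=\Theta(N^{2-1/k})$ on which every tuple-based algorithm with $R$ rounds has load $\Omega\bigl(N/(R\,p^{\gamma(k)})\bigr)$.
\end{theorem}

\begin{proof}
Let $q=\lfloor(N/(k+1))^{1/k}\rfloor$, so that $q^k=\Theta(N)$. Take the points $A_q$, the hyperplanes $B_q$ and the width $w=1/q$. Add hyperplanes far above the points until there are $N$ tuples. The set of results is $1$-thin. By Lemma~\ref{lem:grid}, $\OUT=\Theta(N^{2-1/k})$, and the hypothesis of Theorem~\ref{thm:lb-framework} holds with $\alpha=2k/(k+1)=1/\gamma(k)$ and a constant that depends only on $k$. Therefore
\[
\lceil N/p\rceil+RL=\Omega\bigl(N/p^{\gamma(k)}\bigr).
\]
Since $\gamma(k)\le3/4$, the term $\lceil N/p\rceil\le2N/p$ is at most half of the right side when $p$ is large.
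\end{proof}

On this input, $\sqrt{\OUT/p}=\Theta\bigl((p/N)^{1/(2k)}\cdot N/p^{\gamma(k)}\bigr)$. So the lower bound exceeds the target~\eqref{eq:ideal} by a power of $p$ whenever $N\ge p^{1+\delta}$ for a fixed $\delta>0$.

\subsection{The Matching Upper Bound}

\begin{theorem}\label{thm:slab-ub}
Let $k\ge2$ and $N\ge p^3$. A slab join in $\bR^k$ can be computed deterministically in $O(1)$ rounds with load $O\bigl(\sqrt{\OUT/p}+N/p^{\gamma(k)}\bigr)$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:ub-framework} to the second relation of Lemma~\ref{lem:containers}.
\end{proof}

Both terms are needed.

\begin{corollary}\label{cor:slab}
For $k\ge2$ there is a constant $c_k$ with the following property. Let $p\ge c_k$, $N\ge p^3$ and $c_kN^{2-1/k}\le K\le N^2$. On slab joins in $\bR^k$ with $N$ tuples and at most $K$ results, the optimal worst-case load of a constant-round tuple-based algorithm is
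\[
\Theta\Bigl(\sqrt{K/p}+N/p^{\gamma(k)}\Bigr).
\]
\end{corollary}

\begin{proof}
Theorem~\ref{thm:slab-ub} gives the upper bound, and Theorem~\ref{thm:slab-lb} gives $L=\Omega(N/p^{\gamma(k)})$. Now consider an input with $\lfloor\sqrt K/2\rfloor$ tuples on each side that all join with each other, while the remaining tuples join with nothing. Some server reports $\Omega(K/p)$ pairs, so it holds $\Omega(\sqrt{K/p})$ tuples. Thus $N/p+L=\Omega(\sqrt{K/p})$, and we already know that $N/p=O(L)$.
\end{proof}

\section{Euclidean and Halfspace Joins}\label{sec:euclid}

\subsection{The Lower Bounds}

A slab is cut out by two inequalities, whereas a ball or a halfspace is cut out by one. Squaring $f$ merges the two inequalities at the price of a higher dimension. We normalize the lifting so that all lifted points lie on one sphere. This lets a single radius serve for all pairs.

\begin{lemma}\label{lem:lift}
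Let $k\ge2$, $q\ge1$ and $d=k(k+3)/2$. There are injective maps $\varphi\colon A_q\to\bR^d$ and $\psi\colon B_q\to\bR^d$ and a number $\rho>0$ such that all image points have the same positive norm and
\[
J=\{(a,b)\in A_q\times B_q:\|\varphi(a)-\psi(b)\|\le\rho\}
\]
is $2k^2$-thin.
\end{lemma}

\begin{proof}
For $a\in A_q$ and $b\in B_q$, define vectors in $\bR^{k+1}$ by
\[
x=(a',a_k,1),\qquad y=(-b',1,b_k).
\]
Then $\ip xy=f(a,b)$. Also $1\le\|x\|^2\le k+1$ and $1\le\|y\|^2\le k+(k-1)^2\le k^2$, so
\begin{equation}\label{eq:norms}
1\le\|x\|\,\|y\|\le2k^2.
\end{equation}
The symmetric $(k+1)\times(k+1)$ matrices of trace zero, with the Frobenius inner product, form a Euclidean space of dimension $\binom{k+2}2-1=d$. In this space let
\[
\varphi(a)=\frac{xx^{\mathsf T}}{\|x\|^2}-\frac{I}{k+1},\qquad
\psi(b)=\frac{I}{k+1}-\frac{yy^{\mathsf T}}{\|y\|^2}.
\]
The matrix $\varphi(a)$ determines the line spanned by $x$, and hence $x$ itself, because one coordinate of $x$ is fixed to $1$. So $\varphi$ is injective, and likewise $\psi$. Expanding the inner products gives
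\[
\|\varphi(a)\|^2=\|\psi(b)\|^2=\frac k{k+1},\qquad
\ip{\varphi(a)}{\psi(b)}=\frac1{k+1}-\frac{f(a,b)^2}{\|x\|^2\|y\|^2}.
\]
Consequently
\[
\|\varphi(a)-\psi(b)\|^2=\frac{2(k-1)}{k+1}+\frac{2f(a,b)^2}{\|x\|^2\|y\|^2}.
\]
Choose $\rho^2=2(k-1)/(k+1)+2/q^2$. Then $(a,b)\in J$ if and only if $|f(a,b)|\le\|x\|\|y\|/q$. By~\eqref{eq:norms}, $J$ is $2k^2$-thin.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main-lb}
Let $k\ge2$ and $d\ge k(k+3)/2$. Let $p$ be sufficiently large in terms of $k$, and let $N\ge p$. There is a Euclidean join in $\bR^d$ with $N$ tuples and $\OUT=\Theta(N^{2-1/k})$ on which every tuple-based algorithm with $R$ rounds has load
\[
\Omega\left(\frac{N}{R\,p^{(k+1)/(2k)}}\right).
\]
The same holds for halfspace joins in $\bR^d$.
\end{theorem}

\begin{proof}
Let $q=\lfloor(N/(k+1))^{1/k}\rfloor$. Take $\varphi$, $\psi$ and $\rho$ from Lemma~\ref{lem:lift}, appending zero coordinates if $d>k(k+3)/2$. For the Euclidean join, use the point sets $\varphi(A_q)$ and $\psi(B_q)$ and the threshold $\rho$. For the halfspace join, use the points $\varphi(A_q)$ and the halfspaces
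\[
\bigl\{z\in\bR^d:\ip z{\psi(b)}\ge\|\psi(b)\|^2-\rho^2/2\bigr\},\qquad b\in B_q.
\]
All image points have the same norm, so the two joins have the same results. In both cases, enlarge the second set by tuples that join with nothing until there are $N$ tuples.

The set of results is $2k^2$-thin. By Lemma~\ref{lem:grid}, it has size $\Theta(N^{2-1/k})$ and satisfies the hypothesis of Theorem~\ref{thm:lb-framework} with $\alpha=1/\gamma(k)$. The bound follows as in the proof of Theorem~\ref{thm:slab-lb}.
\end{proof}

For $k=2$ and $N\ge p^2$, we get Euclidean joins in $\bR^5$ that have $\sqrt{\OUT/p}=O(N/p)$ and yet require load $\Omega(N/p^{3/4})$ in constant rounds. To reach load $O(N/p)$ on them, an algorithm needs $\Omega(p^{1/4})$ rounds. For $k=\kappa(d)$, the bound is $N/p^{1/2+O(1/\sqrt d)}$.

\subsection{The Upper Bounds}

\begin{theorem}\label{thm:main-ub}
Let $d\ge2$ and $N\ge p^3$. Put $k=\lfloor d/2\rfloor$ for a halfspace join in $\bR^d$, and $k=\lceil d/2\rceil$ for a Euclidean join in $\bR^d$. The join can be computed deterministically in $O(1)$ rounds with load $O\bigl(\sqrt{\OUT/p}+N/p^{\gamma(k)}\bigr)$ if $k\ge2$, and with load $O\bigl(\sqrt{\OUT/p}+(N/p)\log p\bigr)$ if $k=1$.
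\end{theorem}

\begin{proof}
Write each halfspace as $\{z:\ip uz\le h\}$ with $u\ne0$. Sort the halfspaces into $2d$ classes by the position and the sign of the last nonzero coordinate of $u$. We treat the classes one after another, padding each instance to size $N$ with tuples that are ignored. For a given class, a permutation of the coordinates and a reflection make $u_d>0$ for all its members. With $b=(-u'/u_d,\,-h/u_d)$, the halfspace becomes $\{z:f(z,b)\le0\}$. The claim for halfspace joins now follows from Theorem~\ref{thm:ub-framework} and the first part of Lemma~\ref{lem:containers}.

For a Euclidean join, note that
\[
\|a-b\|^2-\rho^2=f\bigl((a,\|a\|^2),\,(2b,\|b\|^2-\rho^2)\bigr),
\]
where $f$ is now taken on $\bR^{d+1}$. So the same two results apply with container exponent $\lfloor(d+1)/2\rfloor=\lceil d/2\rceil$.
\end{proof}

For halfspace joins in $\bR^5$, Theorems~\ref{thm:main-lb} and~\ref{thm:main-ub} both apply with $k=2$. The proof of Corollary~\ref{cor:slab} then shows that the optimal load is $\Theta\bigl(\sqrt{K/p}+N/p^{3/4}\bigr)$, in the same range of parameters.

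\section{Conclusion and Open Problems}

We have shown that exact Euclidean joins in fixed dimension are polynomially harder in the MPC model than $\ell_1$ and $\ell_\infty$ joins. The separation holds from dimension five on and does not occur in the plane. We also determined the optimal load for halfspace joins in $\bR^5$ and for slab joins in every dimension, when the output bound is not too small. Several questions remain.

The first is the smallest dimension in which a polynomial overhead appears. It is $3$, $4$ or $5$ for Euclidean joins, and $4$ or $5$ for halfspace joins.

The second is the behavior for large $d$. The best exponent of $p$ lies between $1/2+\Omega(1/d)$ and $1/2+O(1/\sqrt d)$. The first value comes from the size of shallow cuttings, and the second from the dimension of the quadratic lifting.

Finally, our algorithms assume $N\ge p^3$, and the planar one loses a factor of $\log p$. It would be good to have the same bounds for $N\ge p^{1+\delta}$, and to decide whether this logarithm can be removed.

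\appendix

\section{Proof of Lemma~\ref{lem:containers}}\label{app:containers}

We use the two cutting theorems in the following form. Simplices are closed and full-dimensional, and they may be unbounded.

\begin{theorem}\label{thm:cuttings}
Let $H$ be a set of $m$ non-vertical hyperplanes in general position in $\bR^d$, and let $1\le t\le m$. Call a simplex \emph{good} if its interior meets at most $m/t$ hyperplanes of $H$.
\begin{enumerate}
\item[(i)] \textup{(Chazelle and Friedman~\cite{CF90}, Chazelle~\cite{Cha93})} The space $\bR^d$ can be covered by $O(t^d)$ good simplices.
\item[(ii)] \textup{(Matou\v sek~\cite{Mat92})} The points that lie on or below at most $m/t$ hyperplanes of $H$ can be covered by $O(t^{\lfloor d/2\rfloor})$ good simplices.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:containers}]
We handle both relations together. For the first, let $G=\{-f\}$ and $k=\lfloor d/2\rfloor$. For the second, let $G=\{w-f,\,w+f\}$ and $k=d$. In both cases, $a\sim b$ if and only if $g(a,b)\ge0$ for all $g\in G$.

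\emph{The family.} For a set $V\subset\bR^d$ with $1\le|V|\le d+1$, let $C_V$ be the set of all $a\in\bR^d$ such that, for each $g\in G$,
\[
g(a,v)>0\text{ for some }v\in V,\qquad\text{or}\qquad g(a,v)=0\text{ for all }v\in V.
\]
Let $\sF$ consist of these sets. Each is a Boolean combination of $O(1)$ halfspaces, so $\sF$ has bounded VC-dimension. Each is described by $V$, and $\Gamma(b)=C_{\{b\}}$. This is condition (i) of Definition~\ref{def:container}.

\emph{A cutting without general position.} Fix $Q$, $X$ and $t$, where we may take $Q$ to be closed, and let $n=|X|$. Repeating all elements of $X$ equally often, we may assume $n\ge t$. Call $b\in Q$ \emph{light} if $|\Gamma(b)\cap X|\le n/t$. Consider the $m=|G|n$ affine functions $g(a,\cdot)$ with $a\in X$ and $g\in G$. Their zero sets are non-vertical hyperplanes. Say that a function \emph{splits} a list of points if it is positive at one of them and negative at another.

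We claim that there are $O(t^k)$ lists of $d+1$ points of $Q$, each split by at most $m/t$ of the functions, whose convex hulls cover all light points.

For $j=1,2,\dots$, perturb the coefficients of the $m$ functions by less than $1/(2j)$ so that their zero sets are in general position. Apply part (ii) of Theorem~\ref{thm:cuttings} for the first relation and part (i) for the second. The intersection of each simplex with $Q$ has $O(1)$ vertices. By Carath\'eodory's theorem, it is covered by the convex hulls of $O(1)$ lists of $d+1$ of these vertices. A function that splits such a list vanishes somewhere in the interior of the simplex. So each list is split by at most $m/t$ perturbed functions. Since $Q$ is compact, we can pass to a subsequence along which the number of lists is constant and all their points converge.

If an original function splits a limit list, then its perturbation splits the corresponding list for all large $j$. So at most $m/t$ functions split each limit list.

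Now let $b$ be light. For the second relation, $b$ is covered for every $j$. For the first relation, all but at most $n/t$ of the functions are negative at $b$, and these stay negative at $b$ for large $j$. Then $b$ lies on or below at most $m/t$ perturbed hyperplanes, so it is covered for all large $j$. In either case one of the lists covers $b$ for infinitely many $j$, and hence so does its limit. This proves the claim.

\emph{The containers.} Consider each nonempty subset $V$ of the points of a list. Keep $C_V$ if some light point is a convex combination of $V$ with all coefficients positive. This keeps $O(t^k)$ sets.

Let $b$ be light. By the claim, $b$ is such a positive combination of some $V$, and $C_V$ is kept. If $a\in\Gamma(b)$, then for each $g\in G$ the number $g(a,b)\ge0$ is a positive combination of the numbers $g(a,v)$ with $v\in V$. So one of them is positive or all are zero. Hence $\Gamma(b)\subseteq C_V$.

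Finally, let $C_V$ be kept because of a light point $b$, and let $a\in(C_V\cap X)\setminus\Gamma(b)$. Then $g(a,b)<0$ for some $g\in G$, so $g(a,v)<0$ for some $v\in V$. Since $a\in C_V$, the function $g(a,\cdot)$ is positive at another point of $V$. It therefore splits the list from which $V$ was taken. It follows that
\[
|C_V\cap X|\le|\Gamma(b)\cap X|+m/t\le3n/t,
\]
which completes condition (ii).
\end{proof}

\end{document}
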